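\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\trace}{trace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Supercongruences for sporadic sequences]{Supercongruences for sporadic sequences and modular forms of weight three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

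\begin{abstract}
Let $F(n)$ be Zagier's sporadic sequence with parameters $(17,6,72)$. Kazalicki proved that $F(\frac{p-1}{2})$ is congruent modulo $p$ to the coefficient $\gamma(p)$ of a weight three newform with complex multiplication by $\Q(\sqrt{-6})$. This congruence fails modulo $p^2$.

We show that, after a twist by a $p$-adic power of $72$, the numbers $F(\frac{mp^r-1}{2})$ satisfy the three-term Atkin and Swinnerton-Dyer relation modulo $p^{2r}$ at split primes and modulo $p^{2r-1}$ at inert primes. Both exponents are best possible for every $r$. Up to one constant for each prime, we determine the error terms modulo $p^{3r}$ and $p^{3r-2}$ respectively. The congruences hold for all six sporadic sequences, and they prove three conjectures of Z.-H.~Sun at all good primes. We also obtain supercongruences for $F(\frac{p-1}{N})$ for every $N>1$ dividing $p-1$, which answers a question of Kazalicki.
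\end{abstract}

\maketitle

\section{Introduction}

\noindent Ap\'ery's proof \cite{Ap} of the irrationality of $\zeta(2)$ uses the integers $\sum_k\binom nk^2\binom{n+k}k$. They solve the recursion
\begin{equation}\label{eq:rec}
(n+1)^2u(n+1)-(An^2+An+B)u(n)+Cn^2u(n-1)=0,\qquad u(-1)=0,\quad u(0)=1,
\end{equation}
for $(A,B,C)=(11,3,-1)$. Zagier's search \cite{Zag} for integral solutions of \eqref{eq:rec} produced the six sporadic sequences in Table \ref{tab}. To each of them one attaches a weight three newform $f=\sum\gamma(n)q^n$ with rational coefficients and with complex multiplication by $\Q(\sqrt{D})$ (see \cite[Table 2]{OS}), such that
\begin{equation}\label{eq:modp}
u\left(\tfrac{p-1}{2}\right)\equiv\gamma(p)\pmod p
\end{equation}
for all odd primes $p$. The cases $\mathbf A$, $\mathbf C$, $\mathbf D$ go back to Stienstra and Beukers \cite{SB}, and the cases $\mathbf B$, $\mathbf E$ are in Osburn and Straub \cite[Theorem 2.1]{OS}. The last case, where $u(n)$ is
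$$F(n)=\sum_{k=0}^n(-1)^k8^{n-k}\binom nk\sum_{j=0}^k\binom kj^3$$
and $f=q-2q^2+3q^3+\cdots$, is the main theorem of Kazalicki \cite{K}.

\begin{table}[ht]
$$
\begin{array}{c|c|c|c|l}
 &(A,B,C)&\text{level of }f&D&K(X,Y,Z)\\ \hline
\mathbf A&(7,2,-8)&32&-8&(X+Y)(Y+Z)(Z+X)\\
\mathbf B&(9,3,27)&16&-4&3XYZ-X^3-Y^3-Z^3\\
\mathbf C&(10,3,9)&12&-3&(X+Y+Z)(XY+YZ+ZX)\\
\mathbf D&(11,3,-1)&16&-4&(X+Z)(Y+Z)(X+Y+Z)\\
\mathbf E&(12,4,32)&8&-8&(X+Y)(XY+Z^2)+4XYZ\\
\mathbf F&(17,6,72)&24&-24&8XYZ-(X+Y)(Y+Z)(Z+X)
\end{array}
$$
\caption{The sporadic sequences. In each case $u(n)$ is the constant term of $(K/XYZ)^n$.}\label{tab}
\end{table}

The method of \cite{SB} and \cite{K} gives three-term relations between the numbers $u(\frac{mp^r-1}{2})$ modulo $p^r$, and it is natural to ask for higher powers of $p$. For the sequence $\mathbf D$ and $p>3$, the congruence \eqref{eq:modp} holds modulo $p^2$ (see Ishikawa \cite{I} and Ahlgren \cite{Ah}). For the other five sequences it does not \cite{OS}. Put $\chi(p)=\leg Dp$. Z.-H.~Sun \cite[Conjectures 4.4, 4.6, 4.7 and Remark 4.3]{Sun} conjectured that for odd $m\ge1$ and $r\ge2$
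\begin{align}
u\left(\tfrac{p-1}2\right)&\equiv\tfrac{C^{p-1}+3}{4}\,\gamma(p)\pmod{p^2}&&\text{if }\chi(p)=1,\label{eq:S1}\\
u\left(\tfrac{mp^r-1}2\right)&\equiv p^2u\left(\tfrac{mp^{r-2}-1}2\right)\pmod{p^{2r-1}}&&\text{if }\chi(p)=-1,\label{eq:S2}\\
4u\left(\tfrac{mp^2-1}2\right)&\equiv(5-C^{p-1})\,u\left(\tfrac{p-1}2\right)u\left(\tfrac{mp-1}2\right)\pmod{p^2}.\label{eq:S3}
\end{align}
(In the cases $\mathbf B$ and $\mathbf F$ he works with $(-1)^nu(n)$.) Very recently Li and Sun \cite{LS} used Watson's ${}_3F_2$ summation to treat the sequence $\mathbf E$. They proved \eqref{eq:S1}, evaluated $u(\frac{p^2-1}2)$ modulo $p^2$ at split primes, and proved the case $m=1$, $r=2$ of \eqref{eq:S2}. To our knowledge the conjectures have remained open for $F$.

Call a prime $p\ge5$ \emph{good} if $p\nmid C(A^2-4C)$. Every $p\ge5$ is good, except for $p=5$ in the case $\mathbf D$. For $x\in\Z_p^\times$ or $x\in\FF_p^\times$ let $[x]$ be the Teichm\"uller representative, and put $\la C=C/[C]\in1+p\Z_p$. For a good prime $p$ and odd $m\ge1$ define
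$$U(m)=\la C^{-(m-1)/4}\,u\left(\tfrac{m-1}{2}\right)\in\Z_p,$$
and let $U(x)=0$ if $x$ is not an integer. Our main result is the following.

\begin{theorem}\label{thm:1}
Let $u=F$ and let $p>3$ be a prime. For all odd $m\ge1$ and all $r\ge1$,
\begin{equation}\label{eq:main}
U(mp^r)-\gamma(p)U(mp^{r-1})+\leg{-6}{p}p^2U(mp^{r-2})\equiv0
\begin{cases}\pmod{p^{2r}}&\text{if }\leg{-6}p=1,\\[2pt] \pmod{p^{2r-1}}&\text{if }\leg{-6}p=-1.\end{cases}
\end{equation}
In particular, if $\leg{-6}p=1$, then
$$F\left(\frac{p-1}2\right)\equiv\frac{72^{p-1}+3}{4}\,\gamma(p)\pmod{p^2}.$$
The exponents in \eqref{eq:main} are best possible: for $m=1$ and every $r$, the left-hand side has valuation exactly $2r$ if $p=7$, and exactly $2r-1$ if $p=13$.
\end{theorem}

\begin{remark}
Here $f$ comes from the Hecke character of $\Q(\sqrt{-6})$ which sends $(\xi)$ to $\xi^2$ and the prime above $2$ to $-2$. Thus $\gamma(p)=4x^2-2p$ if $p=x^2+6y^2$, and $\gamma(p)=2p-8x^2$ if $p=2x^2+3y^2$. At such primes the theorem shows that \eqref{eq:modp} holds modulo $p^2$ if and only if $72^{p-1}\equiv1\pmod{p^2}$. The correction factor resembles the one in the congruence of Chowla, Dwork and Evans \cite{CDE} for $\binom{(p-1)/2}{(p-1)/4}$.
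\end{remark}

We deduce Theorem \ref{thm:1} from a more precise statement, which also describes the error terms.

\begin{theorem}\label{thm:2}
Let $u$ be any of the six sporadic sequences and let $p$ be a good prime. There is a constant $\kappa\in\Z_p$ such that the following holds for all odd $m\ge1$ and all $r\ge1$.
\begin{itemize}
\item[a)] If $\chi(p)=1$ and $\alpha\in\Z_p^\times$ is the unit root of $X^2-\gamma(p)X+p^2$, then
$$U(mp^r)\equiv(\alpha+\kappa m^2p^{2r})\,U(mp^{r-1})\pmod{p^{3r}}.$$
\item[b)] If $\chi(p)=-1$, then $p^r\mid U(mp^r)$ and
$$U(mp^r)-p^2U(mp^{r-2})\equiv\kappa mp^r\,U(mp^{r-1})\pmod{p^{\max(2,\,3r-2)}}.$$
\end{itemize}
\end{theorem}

The divisibility $p^r\mid U(mp^r)$ in b) is an instance of the divisibility studied by Delaygue \cite{Dl}.

\begin{corollary}\label{cor}
The congruences \eqref{eq:S1}, \eqref{eq:S2} and \eqref{eq:S3} hold for all six sequences at all good primes.
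\end{corollary}

Kazalicki \cite[Section 6]{K} asked for analogues of \eqref{eq:modp} for $F(\frac{p-1}N)$ with $N>2$, and announced one modulo $p$ for $N=3$. To state our answer, consider the pencil of cubics
$$E_t:\quad XYZ=t\,K(X,Y,Z).$$
For $t\in\FF_{p^r}^\times$ put $\tau_r(t)=p^r+1-\#E_t(\FF_{p^r})$ if $E_t$ is smooth. The remaining fibers are multiplicative, and there we put $\tau_r(t)=1$ if the fiber is split over $\FF_{p^r}$ and $\tau_r(t)=-1$ if not. Let
$$T_k=-\sum_{t\in\FF_p^\times}[t]^{-k}\tau_1(t),\qquad \eps=\chi(p)\leg Cp.$$
For $k=j(p-1)/N$ with $0<j<N$, the number $T_k$ is the trace of Frobenius on a two-dimensional piece of the cohomology of the $N$-fold cover $t=s^N$ of this elliptic surface.

\begin{theorem}\label{thm:3}
Let $u$ be any of the six sporadic sequences and let $p\equiv1\pmod N$ be a good prime. Let $0<j<N$, $k=j(p-1)/N$ and $k'=p-1-k$. Below $m$ runs over the positive integers with $m\equiv j\pmod N$.
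\begin{itemize}
\item[a)] We have $u(k)\equiv T_k\pmod p$ and
$$(N-j)\,u(k)+j\,\eps\, C^{-k'}u(k')\equiv N\,T_k\pmod{p^2}.$$
\item[b)] Suppose that $p\nmid u(k)$, and let $\alpha$ be the unit root of $X^2-T_kX+\eps[C]^kp^2$. There is $\rho_j\in1+p\Z_p$ such that for all $m$ and all $r\ge1$
$$u\left(\tfrac{mp^r-j}N\right)\equiv\alpha\,\rho_j^{\,mp^{r-1}}\,u\left(\tfrac{mp^{r-1}-j}N\right)\pmod{p^{2r}}.$$
Moreover $p\nmid u(k')$ and $(\rho_j\rho_{N-j})^N=C^{p-1}$.
\item[c)] Suppose that $p\mid u(k)$. Then for all $m$ and all $r\ge2$
$$u\left(\tfrac{mp^r-j}N\right)-T_k\,u\left(\tfrac{mp^{r-1}-j}N\right)+\eps[C]^kp^2\,u\left(\tfrac{mp^{r-2}-j}N\right)\equiv0\pmod{p^{2r-1}}.$$
\end{itemize}
\end{theorem}

In Section \ref{sec:2} we deduce the three theorems from Proposition \ref{prop:1}, which expresses $u(pn+k)$ through a $2\times2$ matrix $\Phi_k(n)$ that is $p$-adically analytic in $n$. The idea that Frobenius matrices vary analytically with an exponent is Dwork's Boyarsky principle \cite{Dw}. Modulo $p^2$ the formula for $u(pn+k)$ is the Gessel--Lucas congruence of Gessel \cite{G} and Straub \cite{St}, which was extended to higher moduli in \cite{PM}. The supercongruences come from a symmetry of $\Phi_k(x)$ under $x\mapsto-1-x$. Modulo $p$ this symmetry is the relation between $u(k)$ and $u(p-1-k)$ found by Jarvis and Verrill \cite{JV} and Sun \cite[Theorem 3.1]{Sun}.

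In Section \ref{sec:3} we construct $\Phi_k$ from the Frobenius structure of the Picard--Fuchs equation. In Section \ref{sec:4} we prove the symmetry and compute the determinant. In Section \ref{sec:5} we compute the trace. The congruence \eqref{eq:modp} is used only at the end of that section, to identify a newform.

\section{Frobenius matrices and the proofs of Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3}}\label{sec:2}

Fix one of the six sequences and a good prime $p$. Let $\nu(i)=\min_{l\ge i}v_p(p^l/l!)$. This function is nondecreasing and subadditive, and $3i/4\le\nu(i)\le i$. Since $p\ge5$, we have $\nu(i)=i$ for $i\le4$. Define
$$\cB=\Big\{\sum_{i\ge0}c_ix^i\in\Z_p[[x]]:v_p(c_i)\ge\nu(i)\Big\},\qquad \cB'=\{b\in\Z_p[[x]]:x^2b\in\cB\}.$$
Then $\cB$ is a ring which contains $px$ and $\la C^{x}$, and $\cB'$ is a $\cB$-module. Both are stable under affine substitutions with coefficients in $\Z_p$. The product of an element of $\cB'$ and a polynomial over $\Z_p$ of degree at most two lies in $\cB$. We call a $2\times2$ matrix \emph{admissible} if its first column has entries in $\cB$ and its second column has entries in $\cB'$. In particular, the second column is divisible by $p^2$.

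Put $\beta(x)=Ax^2+Ax+B$, so that $\beta(-1-x)=\beta(x)$, and let
$$w(n)=\beta(n)u(n)-2Cn^2u(n-1),\qquad\mathbf v(n)=\begin{pmatrix}u(n)\\w(n)\end{pmatrix},\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
The following proposition is proved in Sections \ref{sec:3}--\ref{sec:5}.

\begin{proposition}\label{prop:1}
For $1\le k\le p-2$ there are admissible matrices $\Phi_k(x)$ with the following properties, where $k'=p-1-k$.
\begin{itemize}
\item[a)] $\mathbf v(pn+k)=\Phi_k(n)\mathbf v(n)$ for all integers $n\ge0$.
\item[b)] $\Phi_{k'}(x)=\eps\,C^{k'}\la C^{(p-1)x}J\,\Phi_k(-1-x)\,J$.
\item[c)] $\det\Phi_k(x)=\eps\,p^2C^k\la C^{(p-1)x}$.
\item[d)] $\trace\Phi_k\big({-\frac k{p-1}}\big)=T_k$, and $T_{(p-1)/2}=\gamma(p)$.
\end{itemize}
\end{proposition}

We use it through the next lemma. For a power series $a(y)$ we write $a_i$ for the coefficient of $y^i$.

\begin{lemma}\label{lem:1}
Let $p\equiv1\pmod N$ and let $\Sigma$ be the set of positive integers in one residue class modulo $N$. Let $\Theta(y)=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be admissible, and let $\mathbf V=(V_1,V_2)^T:\Sigma\to\Z_p^2$ satisfy $\mathbf V(py)=\Theta(y)\mathbf V(y)$ for all $y\in\Sigma$.
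\begin{itemize}
\item[a)] If $p\nmid a_0$, there is a unique $\mu(y)=\mu_0+\mu_1y\in\Z_p[y]$ such that the power series
$$G(y)=c+d\mu(y)-\mu(py)\Lambda(y),\qquad\text{where }\Lambda(y)=a+b\mu(y),$$
is divisible by $y^2$. We have $\Lambda\in\cB$, the value $\Lambda(0)$ is the unit eigenvalue of $\Theta(0)$, and
$$V_1(py)-\Lambda(y)V_1(y)\in b(y)\,y^2\,\Z_p\qquad(y\in\Sigma).$$
\item[b)] If $p\mid a_0$, then $V_1(y)$ and $pV_2(y)$ lie in $y\Z_p$ for all $y\in\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
a) The condition $G(0)=0$ reads $c_0+d_0\mu_0=\mu_0(a_0+b_0\mu_0)$. Modulo $p$ this is $c_0\equiv a_0\mu_0$, so by Hensel's lemma there is a unique solution $\mu_0\in\Z_p$. Then $(1,\mu_0)^T$ is an eigenvector of $\Theta(0)$ with the unit eigenvalue $\Lambda(0)$. The condition $G'(0)=0$ reads
$$(p\Lambda(0)-d_0+b_0\mu_0)\,\mu_1=c_1+d_1\mu_0-\mu_0(a_1+b_1\mu_0).$$
The coefficient of $\mu_1$ has valuation exactly one and the right-hand side is divisible by $p$. So there is a unique solution $\mu_1\in\Z_p$.

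Both $\Lambda$ and $G$ lie in $\cB$, hence $G(y)\in p^2y^2\Z_p$ for $y\in\Z_p$. The function $\delta(y)=V_2(y)-\mu(y)V_1(y)$ on $\Sigma$ satisfies
$$\delta(py)=G(y)V_1(y)+\big(d(y)-\mu(py)b(y)\big)\delta(y).$$
If $y\in\Sigma$ is divisible by $p$, then $y/p\in\Sigma$. Since $p^2$ divides $b$ and $d$, induction on $v_p(y)$ gives $\delta(y)\in y^2\Z_p$. Finally, $V_1(py)=\Lambda(y)V_1(y)+b(y)\delta(y)$.

b) Now $p$ divides $a$, and $p^2$ divides $b$ and $d$. The claim follows by induction on $v_p(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $\Sigma=\{y>0:y\equiv j\bmod N\}$, and put
$$\mathbf V(y)=\mathbf v\left(\tfrac{y-j}N\right),\qquad\Theta_j(y)=\Phi_k\left(\tfrac{y-j}N\right)=\begin{pmatrix}a&b\\c&d\end{pmatrix}.$$
By Proposition \ref{prop:1} we are in the situation of Lemma \ref{lem:1}. Moreover $\trace\Theta_j(0)=T_k$ and
\begin{equation}\label{eq:theta}
\det\Theta_j(y)=\eps[C]^kp^2\la C^{(p-1)y/N},\qquad\Theta_{N-j}(y)=\eps[C]^{k'}\la C^{(p-1)y/N}J\,\Theta_j(-y)\,J.
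\end{equation}

a) We work modulo $p^2$. The second column of $\Theta_j$ vanishes and $a(y)\equiv a_0+a_1y$ with $p\mid a_1$. Hence $T_k\equiv a_0$. Parts a) and b) of Proposition \ref{prop:1} with $n=x=0$ give
$$u(k)\equiv a_0+ja_1,\qquad\eps\,C^{-k'}u(k')\equiv a_0+(j-N)a_1.$$
Both congruences follow. We also see that $a_0$, $u(k)$ and $u(k')$ are units simultaneously.

b) Let $\mu$ and $\Lambda$ be as in Lemma \ref{lem:1}, and put $\rho_j=\exp(\Lambda'(0)/\Lambda(0))$. Since $\Lambda\in\cB$, we have $\rho_j\in1+p\Z_p$ and $\Lambda(y)\equiv\alpha\rho_j^{\,y}\pmod{p^2y^2}$ for $y\in\Z_p$. The lemma with $y=mp^{r-1}$ gives the congruence. By \eqref{eq:theta} and uniqueness, the polynomial attached to $\Theta_{N-j}$ is $-\mu(-y)$, and the corresponding series is $\eps[C]^{k'}\la C^{(p-1)y/N}\Lambda(-y)$. Therefore $\rho_j\rho_{N-j}=\la C^{(p-1)/N}$.

c) Let $\mathbf e(y)=(\Theta_j(y)-\Theta_j(0))\mathbf V(y)$. The two columns of $\Theta_j(y)-\Theta_j(0)$ are divisible by $py$ and $p^3y$ respectively, so $\mathbf e(y)\in py^2\Z_p^2$ by Lemma \ref{lem:1}b). The Cayley--Hamilton theorem gives
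$$\mathbf V(p^2y)-T_k\mathbf V(py)+\eps[C]^kp^2\mathbf V(y)=\mathbf e(py)+(\Theta_j(0)-T_k)\,\mathbf e(y).$$
The first row of $\Theta_j(0)-T_k$ is $(-d_0,b_0)$, which is divisible by $p^2$. So the first entry of the right-hand side lies in $p^3y^2\Z_p$. Take $y=mp^{r-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Take $N=2$ and $j=1$, and now put
$$\mathbf V(y)=\la C^{-(y-1)/4}\,\mathbf v\left(\tfrac{y-1}2\right),\qquad\Theta(y)=\la C^{-(p-1)y/4}\,\Theta_1(y)=\begin{pmatrix}a&b\\c&d\end{pmatrix}.$$
Lemma \ref{lem:1} applies again, with $V_1=U$. Since $\eps[C]^{(p-1)/2}=\chi(p)$, we obtain from \eqref{eq:theta} and Proposition \ref{prop:1}d) that
$$\Theta(-y)=\chi(p)J\,\Theta(y)\,J,\qquad\det\Theta(y)=\chi(p)p^2,\qquad\trace\Theta(0)=\gamma(p).$$

a) If $\chi(p)=1$, then $a$ and $d$ are even, while $b$ and $c$ are odd. In particular $c_0=0$, so $\mu_0=0$ and $\Lambda\in\cB$ is even. Hence there is $\kappa\in\Z_p$ with $\Lambda(y)\equiv\alpha+\kappa p^2y^2\pmod{p^4y^4}$ for all $y\in\Z_p$. Since $b\in\cB'$ is odd, $b(y)\in p^3y\Z_p$. Lemma \ref{lem:1}a) gives
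$$U(py)\equiv(\alpha+\kappa p^2y^2)U(y)\pmod{p^3y^3}.$$
Take $y=mp^{r-1}$.

b) If $\chi(p)=-1$, then $a$ and $d$ are odd, while $b$ and $c$ are even. Lemma \ref{lem:1}b) gives $U(y)\in y\Z_p$. From $b_0c_0=p^2$ and $p^2\mid b_0$ we get $v_p(b_0)=2$. By admissibility and parity, for $y\in\Z_p$,
$$a(y)\equiv a_1y\pmod{p^3y^3},\qquad b(y)\equiv b_0\pmod{p^4y^2},\qquad d(y)\equiv d_1y\pmod{p^4y^3},$$
where $p\mid a_1$ and $p^3\mid d_1$. Put $\kappa=(pa_1+d_1)/p^2\in\Z_p$. Then $U(py)\equiv\kappa pyU(y)\pmod{p^2}$, which is the case $r=1$.

Since $\det\Theta=-p^2$, we have $b(y)V_2(py)=p^2U(y)+d(y)U(py)$. Therefore
$$U(p^2y)=a(py)U(py)+\frac{b(py)}{b(y)}\big(p^2U(y)+d(y)U(py)\big).$$
The quotient is $1$ modulo $p^2y^2$, and the factor after it lies in $p^2y\Z_p$. It follows that
$$U(p^2y)\equiv p^2U(y)+\kappa p^2y\,U(py)\pmod{p^4y^3}.$$
For $r\ge2$ take $y=mp^{r-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1} and Corollary \ref{cor}]
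Let $\chi(p)=1$ and put $e_r=U(mp^r)-\alpha U(mp^{r-1})$. By Theorem \ref{thm:2}a) we have $p^{2r}\mid e_r$ for $r\ge1$, and this is trivial for $r=0$. The left-hand side of \eqref{eq:main} equals $e_r-p^2\alpha^{-1}e_{r-1}$, so it is divisible by $p^{2r}$. Modulo $p^2$ we have
$$\alpha\equiv\gamma(p),\qquad\la C^{(p-1)/4}\equiv\tfrac14(C^{p-1}+3),\qquad\la C^{-(p-1)/4}\equiv\tfrac14(5-C^{p-1}).$$
Hence $U(p)\equiv\alpha\pmod{p^2}$ gives \eqref{eq:S1}. Together with $u(\frac{mp^2-1}2)\equiv\alpha\, u(\frac{mp-1}2)\pmod{p^2}$ it also gives \eqref{eq:S3}.

Let $\chi(p)=-1$, so that $\gamma(p)=0$. Then \eqref{eq:main} follows from Theorem \ref{thm:2}b), which also shows that both sides of \eqref{eq:S3} vanish modulo $p^2$. The congruence \eqref{eq:S2} is Theorem \ref{thm:3}c) for $N=2$.

It remains to prove optimality. Let $u=F$ and $m=1$. For $p=7$ we have $\gamma(7)=-10$ and $\alpha\equiv-108\pmod{7^3}$. As $72^6\equiv8^4\pmod{7^3}$ and $F(3)=312$, we get $U(7)\equiv312/8=39\pmod{7^3}$. Thus $\kappa\equiv3$ and $\alpha\equiv4\pmod7$. By Theorem \ref{thm:2}a), $e_r\equiv\kappa\alpha^{r-1}7^{2r}\pmod{7^{2r+1}}$ for $r\ge1$, while $e_0=1$. So the left-hand side of \eqref{eq:main} divided by $7^{2r}$ is congruent modulo $7$ to $\kappa-\alpha^{-1}$ if $r=1$, and to $\kappa\alpha^{r-3}(\alpha^2-1)$ if $r\ge2$. Both are units.

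For $p=13$ the number $F(6)=149136=13\cdot11472$ has valuation one, so $\kappa$ is a unit. Theorem \ref{thm:2}b) shows by induction that $U(13^r)$ has valuation $r$, and then that $U(13^r)-13^2U(13^{r-2})$ has valuation $2r-1$.
\end{proof}

\section{Elliptic surfaces and the construction of $\Phi_k$}\label{sec:3}

Let $\Delta=1-At+Ct^2$. Up to a fractional linear change of $t$, the pencils $E_t$ are among Beauville's semistable families with four singular fibers \cite{Be} (see also \cite{SB,Zag}). The singular fibers lie over $0$, $\infty$ and the two zeros of $\Delta$, and they are cubics with only nodes. We call these four points the cusps. The same description holds modulo a good prime, and the cusps remain distinct. The fiber $XYZ=0$ over $t=0$ is split. Its Kodaira type is $I_6$, $I_3$, $I_6$, $I_5$, $I_8$, $I_6$ in the cases $\mathbf A,\dots,\mathbf F$, so its index is prime to $p$.

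Let $\cU\subset\PP^1_{\Z_p}$ be the complement of the cusps. Let $\cH$ be the canonical extension to $\PP^1_{\Z_p}$ of the first de Rham cohomology of the family over $\cU$, with its Gauss--Manin connection $\nabla$ and cup product $(\ ,\ )$. We write $\theta$ for $t\,d/dt$, acting on $\cH$ through $\nabla$. Let $R_0\subset R$ be the $p$-adic completions of $\Z_p[t]\subset\Z_p[t,1/(t\Delta)]$. We use the following standard facts (see \cite{Ka1}, \cite[Appendices 1 and 2]{Ka2}, \cite[Sections 2 and 3]{Sch}, and the summary in \cite[Section 4]{KS}).

\begin{itemize}
\item[(F1)] For each lift $\sigma$ of Frobenius to $R$, the crystalline Frobenius is a horizontal $R$-linear map $\phi_\sigma:\sigma^*\cH_R=R\otimes_\sigma\cH_R\to\cH_R$ which multiplies the cup product by $p$. Its adjoint is $V_\sigma=p\phi_\sigma^{-1}:\cH_R\to\sigma^*\cH_R$.
\item[(F2)] Let $\sigma_0(t)=t^p$ and $\sigma(t)=t^pe^{pg}$ with $g\in R$. Then $V_{\sigma_0}$ is $V_\sigma$ followed by the Taylor isomorphism $1\otimes e\mapsto\sum_{i\ge0}\frac{p^i}{i!}g^i\otimes\theta^ie$.
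\item[(F3)] At each cusp the family is a Tate curve, or its unramified quadratic twist if the fiber is not split. The parameter $q$ is a unit times a power of the local coordinate, the exponent being the index of the fiber. For the Tate curve $\cH$ has a basis $\omega_\can,\xi_\can$, where $\omega_\can$ generates the Hodge bundle, $(\omega_\can,\xi_\can)=1$, and
\begin{gather*}
\nabla\omega_\can=\xi_\can\,dq/q,\qquad\nabla\xi_\can=0,\\
\phi_\sigma(1\otimes\omega_\can)=p\,\omega_\can+\log(\sigma(q)/q^p)\,\xi_\can,\qquad\phi_\sigma(1\otimes\xi_\can)=\xi_\can.
\end{gather*}
In particular, $V_\sigma$ is regular at a cusp if $\sigma$ sends the local coordinate to a unit times its $p$-th power.
\end{itemize}

Let $\omega$ be the Poincar\'e residue form of the cubic $XYZ-tK$. The Hodge bundle is $\mathcal O(1)$. It is generated by $\omega$ over the affine line and by $t\omega$ near $\infty$. The period of $\omega$ along the cycle vanishing at $t=0$ is a multiple of $\sum u(n)t^n$, so the Picard--Fuchs equation is the one given by \eqref{eq:rec}. With $\eta=\Delta\theta\omega$, it has the two equivalent forms
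\begin{equation}\label{eq:PF}
\theta\eta=(Bt-Ct^2)\omega,\qquad C\theta^2(t\omega)=\beta(\theta)\omega-t^{-1}\theta^2\omega.
\end{equation}
By \eqref{eq:PF} the product $(\omega,\eta)$ is constant, and by (F3) at $t=0$ it is a unit. Hence $\omega,\eta$ is a basis of $\cH$ over the affine line, and $t\omega,t\theta\omega$ is a basis near $\infty$.

Every $g\in R$ is uniquely of the form $\sum_{k=0}^{p-1}t^k\sigma_0(\psi_kg)$. On Laurent expansions at $0$ or $\infty$ we have $\psi_k\sum c_nt^n=\sum c_{pn+k}t^n$, so $\psi_k$ preserves $R_0$. In the same way we define $\Z_p$-linear operators $\psi_k$ on $\cH_R$ by
$$V_{\sigma_0}e=\sum_{k=0}^{p-1}t^k\otimes\psi_ke.$$
Since $V_{\sigma_0}$ is horizontal and $R$-linear,
\begin{equation}\label{eq:comm}
\psi_k\theta=(p\theta+k)\psi_k,\qquad\text{and}\qquad\psi_k(te)=\psi_{k-1}e\quad\text{if }k\ge1.
\end{equation}

\begin{proposition}\label{prop:2}
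For $0\le k\le p-1$ there are $P_k\in\cB$ and $Q_k\in\cB'$ such that
$$\psi_k\omega=P_k(\theta)\,\omega+Q_k(\theta)\,\theta^2(t\omega).$$
\end{proposition}

\begin{proof}
We first choose a lift adapted to the finite cusps. The zeros $\lambda$ of $\Delta$ lie in an unramified extension of $\Z_p$. Let $\lambda'$ be the image of $\lambda$ under its Frobenius automorphism. By the Chinese remainder theorem there is a unique integral polynomial $\sigma(t)$ of degree less than $3p$ with
$$\sigma(t)\equiv0\pmod{t^p},\qquad\sigma(t)\equiv\lambda'\pmod{(t-\lambda)^p}\quad\text{for both }\lambda.$$
By uniqueness it has coefficients in $\Z_p$ and reduces to $t^p$ modulo $p$. So it defines a lift $\sigma$ for which $\sigma(t)/t^p$ and $\sigma(\Delta)/\Delta^p$ lie in $1+p\Z_p[t]$. In particular $\sigma(t)=t^pe^{pg}$ with $g\in R_0$. By (F3), $V_\sigma\omega=f_1\otimes\omega+f_2\otimes\eta$ with $f_1,f_2\in R_0$. By (F2),
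\begin{equation}\label{eq:taylor}
\psi_k\omega=\sum_{i\ge0}\frac{p^i}{i!}\Big(\psi_k(f_1g^i)\,\theta^i\omega+\psi_k(f_2g^i)\,\theta^i\eta\Big).
\end{equation}

Next we rewrite the terms of this sum. Let $\cH_0=R_0\omega+R_0\eta$. Let $\mathcal N_i$ be the set of sums $P(\theta)\omega+Q(\theta)(t\omega)+e$, where $P,Q\in\Z_p[x]$ have degree at most $i$ and $e\in\cH_0$. As $C$ is a unit, every $h\in R_0$ is uniquely of the form $c_0+c_1t+\Delta h_1$ with $c_0,c_1\in\Z_p$ and $h_1\in R_0$. Then
$$\theta(h\omega)=c_0\theta\omega+c_1\theta(t\omega)+\theta(\Delta h_1)\,\omega+h_1\eta\in\mathcal N_1,$$
while $\theta(h\eta)\in\cH_0$ by \eqref{eq:PF}. Hence $\theta\mathcal N_i\subset\mathcal N_{i+1}$. For $h\in R_0$ and $e\in\cH_0$ it follows that
$$h\,\theta^ie=\sum_{l=0}^i(-1)^l\binom il\theta^{i-l}\big((\theta^lh)e\big)\in\mathcal N_i.$$
So \eqref{eq:taylor} gives $\psi_k\omega=P(\theta)\omega+Q(\theta)(t\omega)+e$ with $P,Q\in\cB$ and $e\in\cH_0$. Write $Q=q_0+q_1x+x^2Q_k$ with $Q_k\in\cB'$. Then
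\begin{equation}\label{eq:rest}
\psi_k\omega-P(\theta)\omega-Q_k(\theta)\theta^2(t\omega)=g_1\omega+(q_1t+g_2\Delta)\,\theta\omega
\end{equation}
for some $g_1,g_2\in R_0$.

Finally we use the cusp $\infty$. Let $R_\infty$ be the ring of elements of $R$ whose expansion at $\infty$ lies in $\Z_p[[1/t]]$, and let $\mathcal M=R_\infty\omega+R_\infty\theta\omega$. This module is $p$-adically closed. By \eqref{eq:PF} it is stable under $\theta$ and contains $\theta^2(t\omega)$. By (F3), $V_{\sigma_0}$ is regular at $\infty$. Applying this to $t\omega$, we get
$$V_{\sigma_0}\omega=t^{p-1}(f_3\otimes\omega+f_4\otimes\theta\omega),\qquad f_3,f_4\in R_\infty.$$
Since $\psi_k(t^{p-1}R_\infty)\subset R_\infty$, we have $\psi_k\omega\in\mathcal M$. Thus the left-hand side of \eqref{eq:rest} lies in $\mathcal M$, and both $g_1$ and $q_1t+g_2\Delta$ lie in $R_0\cap R_\infty=\Z_p$. The uniqueness of division by $\Delta$ forces $q_1=0$ and $g_2=0$. Take $P_k=P+g_1$.
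\end{proof}

Put $\omega'=\beta(\theta)\omega-2C\theta^2(t\omega)$. Proposition \ref{prop:2} and \eqref{eq:comm} give
\begin{align*}
\psi_k\omega&=\Big(P_k+\frac{\beta Q_k}{2C}\Big)(\theta)\,\omega-\frac{Q_k(\theta)}{2C}\,\omega',\\
\psi_k\omega'&=\beta(p\theta+k)\,\psi_k\omega-2C(p\theta+k)^2\,\psi_{k-1}\omega\qquad(k\ge1).
\end{align*}
For $k\ge1$ these formulas define an admissible matrix $\Phi_k(x)$ such that
\begin{equation}\label{eq:Phi}
\begin{pmatrix}\psi_k\omega\\\psi_k\omega'\end{pmatrix}=\Phi_k(\theta)\begin{pmatrix}\omega\\\omega'\end{pmatrix}.
\end{equation}

\section{Expansions at the cusps $0$ and $\infty$}\label{sec:4}

By (F3), at each of the cusps $0$ and $\infty$ there is a nonzero constant multiple $\xi$ of $\xi_\can$ which is defined over $\Z_p$ and satisfies $\phi_{\sigma_0}(1\otimes\xi)=\pm\xi$. The sign is $+1$ at $0$. \emph{From now on $\eps$ denotes the sign at $\infty$.} We show at the end of Section \ref{sec:5} that it equals $\chi(p)\leg Cp$.

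The expansion map $e\mapsto(e,\xi)$ is $R$-linear and commutes with $\theta$. Since $V_{\sigma_0}$ is adjoint to $\phi_{\sigma_0}$,
$$\pm(e,\xi)=(V_{\sigma_0}e,1\otimes\xi)=\sum_{k=0}^{p-1}t^k\sigma_0\big((\psi_ke,\xi)\big),\qquad\text{that is,}\qquad(\psi_ke,\xi)=\pm\psi_k\big((e,\xi)\big).$$
The expansion of $\omega$ is a nonzero solution of \eqref{eq:PF} in $\Z_p[[t]]$ or in $t^{-1}\Z_p[[1/t]]$. Up to a constant factor it is therefore
$$\sum_{n\ge0}u(n)t^n\quad\text{at }0,\qquad\sum_{n<0}u^-(n)t^n\quad\text{at }\infty,\qquad\text{where }u^-(-1-n)=C^{-n}u(n).$$
Taking the coefficient of $t^n$ in Proposition \ref{prop:2}, we obtain for $0\le k\le p-1$
\begin{align}
u(pn+k)&=P_k(n)u(n)+Q_k(n)n^2u(n-1)&&(n\ge0),\label{eq:zero}\\
\eps\,u^-(pn+k)&=P_k(n)u^-(n)+Q_k(n)n^2u^-(n-1)&&(n<0).\label{eq:infty}
\end{align}
In the same way the expansion of \eqref{eq:Phi} at $0$ gives Proposition \ref{prop:1}a).

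The case $n=0$ of \eqref{eq:zero} and the case $n=-1$, $k=p-1$ of \eqref{eq:infty} read
\begin{equation}\label{eq:values}
P_k(0)=u(k),\qquad P_{p-1}(-1)+\frac BC\,Q_{p-1}(-1)=\eps.
\end{equation}
Modulo $p$ the series $P_k$ is constant and $Q_k$ vanishes. So we recover the Lucas congruence $u(pn+k)\equiv u(k)u(n)\pmod p$, and we see that $u(p-1)\equiv\eps\pmod p$.

\begin{lemma}\label{lem:2}
Let $P,Q\in\Q_p[[x]]$ have coefficients tending to zero. If $P(n)u(n)+Q(n)u(n-1)=0$ for all $n\ge1$, then $P=Q=0$.
\end{lemma}

\begin{proof}
Suppose not. After dividing by powers of $x$ and $p$, we may assume that $P(0)$ and $Q(0)$ lie in $\Z_p$ and that one of them is a unit. Take $n=mp^{2r}$ with $m\ge1$ and $r$ large. By the Lucas congruence, $u(n)\equiv u(m)$ and $u(n-1)\equiv u(m-1)$ modulo $p$. Hence
$$P(0)u(m)+Q(0)u(m-1)\equiv0\pmod p\qquad(m\ge1).$$
The case $m=1$ shows that $P(0)$ is a unit, so $u(m)\equiv B^m\pmod p$ for all $m$. As $p\nmid C$, the recursion \eqref{eq:rec} with $n=1$ gives $p\nmid B$. Then \eqref{eq:rec} says that the polynomial $(B^2-AB+C)n^2+B(2B-A)n$ vanishes on $\FF_p$. Thus $A\equiv2B$ and $C\equiv B^2$, which contradicts $p\nmid A^2-4C$.
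\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:1}b)]
Define $w^-$ and $\mathbf v^-$ from $u^-$ in the same way as $w$ and $\mathbf v$ from $u$. By the recursion, $w(n)=(n+1)^2u(n+1)-Cn^2u(n-1)$, and similarly for $w^-$. This gives
$$\mathbf v^-(-1-n)=C^{-n}J\mathbf v(n)\qquad(n\ge0).$$
Take the coefficient of $t^{-1-n}$ in the expansion of \eqref{eq:Phi} at $\infty$. Since $p(-1-n)+k=-1-(pn+k')$, we get
$$\eps\,C^{-pn-k'}J\,\mathbf v(pn+k')=C^{-n}\,\Phi_k(-1-n)\,J\,\mathbf v(n).$$
So both sides of the claimed identity, evaluated at $x=n$, send $\mathbf v(n)$ to $\mathbf v(pn+k')$. By Lemma \ref{lem:2} they are equal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:1}c)]
Let $\mathbf s(n)=(u(n),n^2u(n-1))^T$. Then $\mathbf v(n)=S(n)\mathbf s(n)$ and $\mathbf s(n+1)=M(n)\mathbf s(n)$, where
$$S(x)=\begin{pmatrix}1&0\\\beta(x)&-2C\end{pmatrix},\qquad M(x)=\begin{pmatrix}\beta(x)(x+1)^{-2}&-C(x+1)^{-2}\\(x+1)^2&0\end{pmatrix}.$$
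Note that $\det S=-2C$ and $\det M=C$. Apply \eqref{eq:zero} to $u(pn)$ and to $u(pn-1)=u(p(n-1)+p-1)$, and eliminate $(n-1)^2u(n-2)$ by \eqref{eq:rec}. This gives $\mathbf s(pn)=\Psi(n)\mathbf s(n)$ for $n\ge1$, with
$$\Psi(x)=\begin{pmatrix}P_0(x)&Q_0(x)\\[3pt]-\frac{p^2x^4}{C}Q_{p-1}(x-1)&\ p^2\Big(P_{p-1}(x-1)+\frac{\beta(x-1)}{C}Q_{p-1}(x-1)\Big)\end{pmatrix}.$$
By \eqref{eq:values}, $\det\Psi(0)=\eps p^2$. Now compute each of $\mathbf s(pn+p)$ and $\mathbf v(pn+k)$ in two ways. After clearing denominators, Lemma \ref{lem:2} gives
\begin{align*}
\Psi(x+1)M(x)&=M(px+p-1)\cdots M(px)\,\Psi(x),\\
\Phi_k(x)S(x)&=S(px+k)M(px+k-1)\cdots M(px)\,\Psi(x).
\end{align*}
The first identity shows that $\det\Psi(x+1)=C^{p-1}\det\Psi(x)$. Hence $\det\Psi(x)=\eps p^2\la C^{(p-1)x}$ at all integers, and therefore identically. The second shows that $\det\Phi_k=C^k\det\Psi$.
\end{proof}

\section{Trace formulas and the end of the proof of Proposition \ref{prop:1}}\label{sec:5}

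Fix $1\le k\le p-2$ and put $x_k=-k/(p-1)$. Thus $px_k+k=x_k$ and $x_k\notin\Z$. Fix a prime $\ell\ne p$ and embeddings of $\overline\Q$ into $\overline\Q_p$ and $\overline\Q_\ell$. For $t\in\FF_{p^r}$ let $\mathrm Nt$ be its norm to $\FF_p$.

Let $\mathcal F$ be the $\ell$-adic sheaf on $\cU$ formed by the groups $H^1(E_t)$, let $\mathcal L_k$ be the Kummer sheaf with traces $[\mathrm Nt]^{-k}$, and let $\iota:\cU\to\PP^1$ be the inclusion. Consider
$$W_k=H^1\big(\PP^1\otimes\overline\FF_p,\ \iota_*(\mathcal F\otimes\mathcal L_k)\big).$$
The sheaf is tame. Its stalks vanish at $0$ and $\infty$. At the zeros of $\Delta$ they are one-dimensional, and Frobenius acts on their sum with finite order. So $H^0$ and $H^2$ vanish, and the Euler characteristic formula gives $\dim W_k=2$. By \cite[Th\'eor\`eme 3.2.3]{De} the eigenvalues $\pi_1,\pi_2$ of Frobenius on $W_k$ are algebraic numbers of complex absolute value $p$. Grothendieck's trace formula gives $\pi_1+\pi_2=T_k$ and
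\begin{equation}\label{eq:groth}
-\sum_{t\in\cU(\FF_{p^r})}[\mathrm Nt]^{-k}\tau_r(t)=\pi_1^r+\pi_2^r+\zeta_1^r+\zeta_2^r\qquad(r\ge1),
\end{equation}
where the roots of unity $\zeta_1,\zeta_2$ come from the zeros of $\Delta$.

We compare this with the $p$-adic trace formula. The first part of the following theorem is the trace formula of \'Etesse and Le Stum \cite{ELS}, in its form without supports. The second part is due to Baldassarri and Chiarellotto \cite{BC}.

\begin{theorem}\label{thm:rig}
Let $(\mathcal E,\varphi)$ be an overconvergent $F$-isocrystal on $\cU\otimes\FF_p$.
\begin{itemize}
\item[(1)] For all $r\ge1$,
$$\sum_{t\in\cU(\FF_{p^r})}\trace(\varphi^{-r}|\mathcal E_t)=\sum_{i=0}^1(-1)^i\trace\big(p^r\varphi^{-r}|H^i_{\mathrm{rig}}(\mathcal E)\big).$$
\item[(2)] Suppose that $\mathcal E$ comes from a vector bundle on $\PP^1_{\Q_p}$ with a connection that has logarithmic poles at the cusps and exponents in $\Q\cap\Z_p$. Then the natural map from its algebraic de Rham cohomology on $\cU\otimes\Q_p$ to $H^*_{\mathrm{rig}}(\mathcal E)$ is an isomorphism.
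\end{itemize}
\end{theorem}

\begin{proposition}\label{prop:3}
The eigenvalues of $\Phi_k(x_k)$ are $\pi_1$ and $\pi_2$.
\end{proposition}

\begin{proof}
Let $\cH^\dagger\subset\cH_R\otimes\Q_p$ be the module of overconvergent sections. The sections $\theta^i\omega$ and $\theta^i\omega'$ are integral, and the orders of their poles are $O(i)$. As $\nu(i)\ge3i/4$, the sections $P(\theta)\omega$ and $P(\theta)\omega'$ lie in $\cH^\dagger$ for all $P\in\cB$. By Proposition \ref{prop:2} and \eqref{eq:comm}, the map $V_{\sigma_0}$ is overconvergent, and hence so is its adjoint. Since $px_k+k=x_k$, the module $\cH^\dagger$ with the connection $\nabla-x_k\,dt/t$ and the Frobenius $\varphi=t^k\phi_{\sigma_0}$ is an overconvergent $F$-isocrystal $\mathcal E$.

Using $dt/t$, we identify $H^1_{\mathrm{rig}}(\mathcal E)$ with $\cH^\dagger/(\theta-x_k)\cH^\dagger$. Then $\varphi$ acts by $e\mapsto pt^k\phi_{\sigma_0}(1\otimes e)$, and $\psi_k$ maps this element to $p^2e$. By \eqref{eq:comm}, $\psi_k(\theta-x_k)=p(\theta-x_k)\psi_k$. So $\psi_k$ acts on $H^1_{\mathrm{rig}}(\mathcal E)$, and it acts as $p^2\varphi^{-1}$.

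Suppose that $(\theta-x_k)e=(c_0+c_1t)\omega$ for constants $c_0,c_1$ and an algebraic section $e$ over $\cU\otimes\Q_p$. The right-hand side is regular on $\PP^1$. The residues of $\nabla$ are nilpotent and $x_k\notin\Z$, so a pole of $e$ at a cusp would produce a pole of the left-hand side. Hence $e$ is a global section of $\cH\otimes\Q_p$. The quotient of $\cH$ by the Hodge bundle is $\mathcal O(-1)$, so $e=h\omega$ for a polynomial $h$. Comparing the coefficients of $\theta\omega$ gives $h=0$. By Theorem \ref{thm:rig}(2), this shows that $H^0_{\mathrm{rig}}(\mathcal E)=0$ and that $\omega$ and $t\omega$ are independent in $H^1_{\mathrm{rig}}(\mathcal E)$. So are $\omega$ and $\omega'$, because $\omega'$ has the same class as $\beta(x_k)\omega-2Cx_k^2\,t\omega$.

The entries of $(\Phi_k(x)-\Phi_k(x_k))/(x-x_k)$ lie in $\cB$. Hence \eqref{eq:Phi} shows that $\psi_k$ preserves the plane spanned by the classes of $\omega$ and $\omega'$, and acts on it by the matrix $\Phi_k(x_k)$.

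The trace of $p^r\varphi^{-r}$ on $\mathcal E_t$ is $[\mathrm Nt]^{-k}\tau_r(t)$. By Theorem \ref{thm:rig}(1), the trace of $\psi_k^r$ on $H^1_{\mathrm{rig}}(\mathcal E)$ is therefore the left-hand side of \eqref{eq:groth}. So the eigenvalues of $\Phi_k(x_k)$ are two of the four numbers $\pi_1,\pi_2,\zeta_1,\zeta_2$. By Proposition \ref{prop:1}c) their product is $\eps[C]^kp^2$, which has complex absolute value $p^2$. Hence they are $\pi_1$ and $\pi_2$.
\end{proof}

This proves that $\trace\Phi_k(x_k)=T_k$. It remains to identify $T_k$ for $k=(p-1)/2$, and to compute the sign $\eps$.

For $k=(p-1)/2$ the sheaf $\mathcal L_k$ comes from the double cover $t=s^2$, which is defined over $\Q$. The same construction over $\Q$ gives a two-dimensional representation $W$ of $\mathrm{Gal}(\overline\Q/\Q)$. At a good prime $p\ne\ell$ the cusps stay distinct and the ramification is tame, so $W$ is unramified at $p$ and specializes to $W_{(p-1)/2}$. The pullback of the pencil by $t=s^2$ is an elliptic K3 surface with six singular fibers, all multiplicative. The zero section and the components of the fibers span a lattice of rank $2+24-6=20$. So the surface has Picard number $20$, and $W$ is the transcendental part of its second cohomology. Livn\'e \cite{L} proved that the transcendental part of such a surface over $\Q$ is modular of weight three. Thus there is a weight three newform $\tilde f=\sum\tilde\gamma(n)q^n$ with $\tilde\gamma(p)=T_{(p-1)/2}\in\Z$ for almost all $p$.

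Modulo $p$ the matrix $\Phi_k(x)$ is constant, its second column vanishes, and its upper left entry is $u(k)$. Together with \eqref{eq:modp} this gives
$$\tilde\gamma(p)=T_{(p-1)/2}\equiv u\left(\tfrac{p-1}2\right)\equiv\gamma(p)\pmod p$$
for almost all $p$. A weight three newform with rational coefficients has complex multiplication by an imaginary quadratic field. For almost all $p$, its $p$-th coefficient is $0$ if $p$ is inert, and is $\pi+\bar\pi$ for a generator $\pi$ of $\mathfrak p^2$ if $p=\mathfrak p\bar{\mathfrak p}$ splits (see \cite{Sc}). In the split case the coefficient is prime to $p$. Hence $f$ and $\tilde f$ have the same field. At a split prime the two generators of $\mathfrak p^2$ differ by a root of unity which is $1$ modulo $\bar{\mathfrak p}$, so they are equal. Therefore $\tilde f=f$.

No good prime divides the level of $f$. It follows that at every good prime the characteristic polynomial of Frobenius on $W_{(p-1)/2}$ is $X^2-\gamma(p)X+\chi(p)p^2$. Thus $T_{(p-1)/2}=\gamma(p)$. Comparing determinants in Proposition \ref{prop:3} gives $\eps\leg Cp=\chi(p)$. This completes the proof of Proposition \ref{prop:1}. \qed

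\section{Future work}

We have not found a closed form for the constant $\kappa$ in Theorem \ref{thm:2}. Its residue modulo $p$ is $(U(p)-\alpha)/p^2$ at a split prime and $u(\frac{p-1}2)/p$ at an inert prime. A formula for it would evaluate $F(\frac{p-1}2)$ modulo $p^3$ and $p^2$ respectively. We also do not know whether $\kappa$ is a unit for infinitely many $p$. For $2j\ne N$, Theorem \ref{thm:3} evaluates only the product $\rho_j\rho_{N-j}$, and it would be interesting to interpret the individual factors.

\end{document}
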